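\documentclass{article}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{On the maximal correlation of some non-Bernoulli random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random field is $\rho^*$-mixing if the maximal correlation between its restrictions to two arbitrary distant sets is uniformly small. We show that this condition does not imply the Bernoulli property on amenable groups, which answers the group version of a question of Ornstein. Two-valued counterexamples exist on every countable group containing $\bigoplus_{\mathbb N}\ZZ/p\ZZ$. On the lamplighter group they mix faster than any exponential. The construction also gives algebraic actions of amenable groups which have completely positive entropy and are not Bernoulli, so the Rudolph--Schmidt theorem does not extend from $\ZZ^d$ to amenable groups. On $\ZZ$ we obtain a partial result in the opposite direction: a finite-state stationary $\rho^*$-mixing sequence of entropy rate $h$ is Bernoulli if $H(X_1,\ldots,X_n)=nh+o(\sqrt n)$ along a subsequence.
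\end{abstract}

\section{Introduction}
The maximal correlation coefficient of two random elements $X$ and $Y$, which goes back to Gebelein \cite{Geb41}, is
\[R(X,Y)=\sup\{E[\varphi(X)\psi(Y)]:E[\varphi(X)]=E[\psi(Y)]=0,\ E[\varphi^2(X)]\le1,\ E[\psi^2(Y)]\le 1\}.\]
It leads to a notion of mixing on any countable group $G$. A random field $X=(X_g)_{g\in G}$ is \emph{stationary} if $(X_{gh})_{h\in G}$ has the law of $X$ for every $g\in G$. Write $X_S=(X_g)_{g\in S}$, and for a finite set $F\subset G$ put
\[\rho^*(F)=\sup\{R(X_S,X_T):S,T\subset G,\ S^{-1}T\cap F=\emptyset\}.\]
The field is \emph{$\rho^*$-mixing}, or interlaced mixing, if $\inf_F\rho^*(F)=0$. When $G$ carries a word metric, $\rho^*(n)$ denotes the same supremum over sets at distance at least $n$. The sizes and shapes of $S$ and $T$ are unrestricted.

A stationary field is \emph{Bernoulli} if the associated measure-preserving action is isomorphic to that of an i.i.d.\ field. For finite-state sequences, Friedman and Ornstein \cite{FO70} proved that absolute regularity implies the Bernoulli property. In the 1970s, Ornstein asked whether Rosenblatt's strong mixing is enough. Martin \cite{Mar74} gave a positive answer when the mixing coefficients decay faster than every exponential. Bradley's survey records the problem as \cite[Question~4]{Bra05} and lists it as unsolved even under the stronger hypothesis of $\rho^*$-mixing. Ornstein and Weiss \cite{OW87} extended the isomorphism theory to countable amenable groups. Such a group need not have a past and a future, but the interlaced form of the question keeps its meaning:
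\begin{quote}
Is every finite-valued stationary $\rho^*$-mixing field on an amenable group Bernoulli?
\end{quote}

Our correlation bound has a parallel in the work of Chang and Chen \cite{CC24} on maximal correlations of stochastic processes. For L\'evy processes and for randomly chosen subvectors, they split square-integrable functions into orthogonal components between which the covariance has no cross terms. The maximal correlation is then governed by the worst component, however many components there are, and lower semicontinuity carries the bound to infinite index sets. We use their lower semicontinuity lemma, and for our fields the components are indexed by the characters of a compact group. Each character is almost erased by noise, while all of them together retain enough structure to rule out the Bernoulli property. We prove three theorems.

\subsection{Interlaced mixing on amenable groups}
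A field is a \emph{factor of i.i.d.} if it has the law of $(\Psi((\xi_{gh})_{h\in G}))_{g\in G}$ for some i.i.d.\ field $\xi$ and some measurable $\Psi$. Every Bernoulli field is a factor of i.i.d. The first theorem answers the question above in the negative.

\begin{theorem}\label{thm: mixing}
Let $G$ be a countable group which contains $\bigoplus_{\mathbb N}\ZZ/p\ZZ$ for some prime $p$. Then there is a two-valued stationary $\rho^*$-mixing field on $G$ which is not a factor of i.i.d., and hence is not Bernoulli. If $G$ is the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$, the field can be chosen so that, for some $c>0$ and all large $n$,
\begin{equation}\label{eq: rate}
\rho^*(n)\le\exp\left(-e^{cn/\log n}\right).
\end{equation}
\end{theorem}

\begin{remark}
The theorem covers the abelian group $\bigoplus_{\mathbb N}\ZZ/2\ZZ$. The lamplighter group is finitely generated and metabelian, and \eqref{eq: rate} shows that Martin's theorem fails on it even for the interlaced coefficients.
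\end{remark}

\subsection{Algebraic actions with completely positive entropy}
An action by automorphisms of a compact abelian group, equipped with its Haar measure, is called \emph{algebraic}. An action has \emph{completely positive entropy} if all its nontrivial factors have positive entropy. Ergodic algebraic actions of $\ZZ$ are Bernoulli \cite{Lin77,MT78}. Rudolph and Schmidt \cite{RS95} proved that algebraic actions of $\ZZ^d$ with completely positive entropy are Bernoulli. For other groups much less is known; see \cite{CL15} for completely positive entropy and \cite{LS22} for the Bernoulli property. The noiseless binary version of our construction shows that the Rudolph--Schmidt theorem does not hold for all amenable groups. We know of no earlier counterexample.

\begin{theorem}\label{thm: algebraic}
Let $G$ be a countable amenable group which contains $\bigoplus_{\mathbb N}\ZZ/p\ZZ$ for some prime $p$. Then $(\ZZ/2\ZZ)^G$ has a closed shift-invariant subgroup whose Haar measure has completely positive entropy and is not a factor of i.i.d.
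\end{theorem}

\subsection{Interlaced mixing on the integers}
The construction needs finite subgroups, and we do not settle the $\rho^*$-mixing question for $G=\ZZ$. We can show, however, that the block entropies of a counterexample would have to converge slowly. For a finite-state stationary sequence with entropy rate $h$, let
\[E_n=H(X_1,\ldots,X_n)-nh.\]
This is the mutual information between $(X_i)_{i\le0}$ and $(X_1,\ldots,X_n)$, and it is always $o(n)$.

\begin{theorem}\label{thm: integers}
Let $(X_i)_{i\in\ZZ}$ be a finite-state stationary sequence. Suppose that $\rho^*(\ell)<1$ for some $\ell\geq1$ and that
\[\liminf_{n\to\infty}E_n/\sqrt n=0.\]
Then the sequence is Bernoulli.
\end{theorem}

\begin{remark}
No rate of mixing is required, and $\rho^*(n)$ need not tend to zero. The mixing hypothesis cannot be dropped, since a Sturmian sequence has $h=0$ and $E_n\le\log(n+1)$.
\end{remark}

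\emph{Organization of the paper}: Section~\ref{sect: preliminaries} lists the known results that we use. Section~\ref{sect: fields} contains the construction and the proofs of Theorems~\ref{thm: mixing} and~\ref{thm: algebraic}, with one standard argument deferred to the appendix. In Section~\ref{sect: subvectors}, we prove a transport inequality for randomly chosen subvectors and deduce Theorem~\ref{thm: integers}. Section~\ref{sect: open problems} states what remains open.

\section{Preliminaries}\label{sect: preliminaries}

\subsection{Basic properties and lower semicontinuity}
Replacing $X$ or $Y$ by a measurable function of it cannot increase $R(X,Y)$. If $(X_n,Y_n)$ converges in law to $(X,Y)$ in a product of Polish spaces, then
\begin{equation}\label{eq: lsc}
R(X,Y)\le\liminf_{n\to\infty}R(X_n,Y_n),
\end{equation}
see \cite[Lemma~2.3]{CC24}. Apply \eqref{eq: lsc} after replacing the coordinates outside a growing finite set by a constant. This shows that finite sets $S$ and $T$ suffice in the definition of $\rho^*(F)$.

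\subsection{Concentration and transport inequalities}
The following facts can be found in \cite{BLM13}. All logarithms are natural.
\begin{enumerate}
\item (Bounded differences.) Let $f$ be a function of finitely many independent variables which changes by at most $c_i$ when the $i$-th variable is changed. Then for $t>0$,
\begin{equation}\label{eq: bounded differences}
P(f\le E[f]-t)\le\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
\end{equation}
\item (Efron--Stein.) Let $f$ be a function of $N$ independent fair bits, and let $f^{(i)}$ be its value after the $i$-th bit is flipped. Then
\begin{equation}\label{eq: Efron-Stein}
\Var(f)\le\frac14\sum_{i=1}^NE[(f-f^{(i)})^2].
\end{equation}
\item For probability measures $\nu,\mu$ on a finite product of finite sets, let $W(\nu,\mu)$ be the least expected Hamming distance in a coupling, without normalization. Then $W$ is a metric, and $W(\nu,\mu)$ is the maximum of $\int\Phi\,\mathrm d\nu-\int\Phi\,\mathrm d\mu$ over $1$-Lipschitz functions $\Phi$.
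\item The relative entropy $D(\nu\|\mu)$ satisfies the chain rule and does not increase when the same Markov kernel is applied to both measures. For every function $\Phi$,
\begin{equation}\label{eq: variational}
\int\Phi\,\mathrm d\nu\le D(\nu\|\mu)+\log\int e^{\Phi}\,\mathrm d\mu.
\end{equation}
\end{enumerate}

\subsection{Very weak Bernoulli sequences}
\begin{theorem}[Ornstein \cite{Orn74}]\label{thm: Ornstein}
Let $(X_i)_{i\in\ZZ}$ be a finite-state stationary ergodic sequence. Let $\mu_n$ be the law of $(X_1,\ldots,X_n)$ and let $\nu_n$ be its conditional law given $(X_i)_{i\le0}$. If $\inf_nE[W(\nu_n,\mu_n)]/n=0$, then the sequence is Bernoulli.
\end{theorem}

\section{Haar fields with Gaussian noise}\label{sect: fields}
Let $V\le G$ be isomorphic to $\bigoplus_{\mathbb N}\ZZ/p\ZZ$, written multiplicatively. Decompose $V$ as the direct sum of finite subgroups $A_1,A_2,\ldots$ and a subgroup $B$, where $B$ is the union of finite subgroups $B_1\le B_2\le\cdots$ and
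\begin{equation}\label{eq: sizes}
2000k^2\le|A_k|<2000pk^2,\qquad k/p<|B_k|\le k.
\end{equation}
Set
\[A_{<k}=A_1\cdots A_{k-1},\qquad K_k=A_kB_k,\qquad\Gamma_k=A_{<k}B_k.\]
A \emph{cell of level $k$} is a left coset of $K_k$ in $G$.

Let $\TT=\mathbb R/\ZZ$, and let $\|\theta\|$ be the distance from $\theta\in\TT$ to $0$. Let $\cC$ be the closed subgroup of $\TT^G$ generated by the elements $\theta1_m$, where $\theta\in\TT$ and $m$ is a cell of any level. Left translations permute the cells, so a Haar distributed element $Z$ of $\cC$ is a stationary field. Independently of $Z$, take i.i.d.\ centered Gaussian variables $(\zeta_g)_{g\in G}$ with standard deviation $\sigma=1/40$. Define
\begin{equation}\label{eq: field}
Y_g=Z_g+\zeta_g\bmod 1,\qquad X_g=\text{the point of }\{0,1/2\}\text{ nearest to }Y_g.
\end{equation}
Ties have probability zero. We will show that $X$ has the properties stated in Theorem~\ref{thm: mixing}.

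A cell of level $k$ has only $O(k^3)$ points, while a character that first appears at level $k$ involves at least $2^{k-1}$ such cells. This gives mixing. On the other hand, the high levels have few degrees of freedom on $\Gamma_k$, yet they displace $Z$ by a distance proportional to $|\Gamma_k|$. This is incompatible with concentration of measure. At a single scale, a similar combination of heavy characters and large diameter was used by Khot and Naor \cite{KN06} for flat tori and for quotients of the cube by codes.

\subsection{Maximal correlation coefficients of the field}
For a finitely supported $w:G\to\ZZ$ and a set $m\subset G$, write $w(m)=\sum_{g\in m}w(g)$.

\begin{lemma}\label{lem: many cells}
Suppose that $w(m)=0$ for every cell of level less than $j$, and that $w(m)\ne0$ for some cell of level $j$. Then $w(m)\neq0$ for at least $2^{j-1}$ cells of level $j$.
\end{lemma}
\begin{proof}
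Choose $g$ with $w(gK_j)\ne0$ and define $u(a)=w(gaK_j)$ for $a\in A_{<j}$. These cells are distinct because $A_{<j}\cap K_j$ is trivial. For $i<j$, the subgroup $A_iK_j$ contains $K_i=A_iB_i$. Hence $gaA_iK_j$ is a disjoint union of cells of level $i$, and
\[\sum_{a'\in aA_i}u(a')=w(gaA_iK_j)=0.\]
Thus $u$ is a nonzero function on $A_1\times\cdots\times A_{j-1}$ whose sum along every coordinate line is zero. Such a function has at least $2^{j-1}$ nonzero values. Indeed, the condition in the last coordinate forces at least two of the sections obtained by fixing that coordinate to be nonzero, and induction applies to each of them.
\end{proof}

\begin{lemma}\label{lem: correlation}
Let $k\ge4$ and $\Delta_k=2^k/(4000pk^3)$. If $S^{-1}T\cap\Gamma_k=\emptyset$, then
\[R(Y_S,Y_T)\le\exp(-4\pi^2\sigma^2\Delta_k).\]
\end{lemma}
\begin{proof}
By \eqref{eq: lsc}, we may take $S$ and $T$ finite. They are disjoint. Moreover, no cell of level less than $k$ meets both, since $K_i\subset\Gamma_k$ for $i<k$.

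Let $\varphi$ and $\psi$ be real trigonometric polynomials in the coordinates of $S$ and of $T$, respectively. Group the monomials $e^{2\pi i\langle w,y\rangle}$ according to the character $\chi$ that they induce on $\cC$. This gives finite sums $\varphi=\sum_\chi\varphi_\chi$ and $\psi=\sum_\chi\psi_\chi$ with
\[\varphi(Y)=\sum_\chi\chi(Z)\varphi_\chi(\zeta),\qquad\psi(Y)=\sum_\chi\chi(Z)\psi_\chi(\zeta).\]
The variables $\chi(Z)$ are orthonormal, and $Z$, $\zeta_S$, $\zeta_T$ are independent. Therefore
\begin{equation}\label{eq: norms}
E[\varphi^2(Y)]=\sum_\chi E|\varphi_\chi(\zeta)|^2,\qquad E[\psi^2(Y)]=\sum_\chi E|\psi_\chi(\zeta)|^2,
\end{equation}
and
\begin{equation}\label{eq: covariance}
\Cov(\varphi(Y),\psi(Y))=\sum_{\chi\ne1}E[\varphi_\chi(\zeta)]\,\overline{E[\psi_\chi(\zeta)]}.
\end{equation}

Fix $\chi\ne1$ such that neither $\varphi_\chi$ nor $\psi_\chi$ vanishes. If $w$ induces $\chi$ and $m$ is a cell, then $\chi(\theta1_m)=e^{2\pi i\theta w(m)}$ for all $\theta$. So the integer $w(m)$ depends only on $\chi$ and $m$. We can choose $w$ supported in $S$, and we can also choose it supported in $T$. Hence $w(m)=0$ for all cells of level less than $k$. Since $\chi\neq1$, there is a least level $j\ge k$ at which some $w(m)$ is nonzero. By Lemma~\ref{lem: many cells}, we can pick $2^{j-1}$ cells of level $j$ with $|w(m)|\ge1$. They are pairwise disjoint. Let $v:G\to\mathbb R$ be the sum of $\operatorname{sgn}(w(m))1_m$ over these cells, and let $|v|$ be its Euclidean norm. The number $t=\langle w,v\rangle/|v|$ is the same for all $w$ inducing $\chi$. By \eqref{eq: sizes}, and since $2^j/j^3$ increases for $j\ge4$,
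\[t^2\ge\frac{4^{j-1}}{2^{j-1}|K_j|}\ge\frac{2^j}{4000pj^3}\ge\Delta_k.\]

Write $\zeta=\gamma v/|v|+\zeta'$ with $\gamma=\langle\zeta,v\rangle/|v|$. Then $\gamma$ is centered Gaussian with variance $\sigma^2$ and is independent of $\zeta'$. Also $\varphi_\chi(\zeta)=e^{2\pi it\gamma}\varphi_\chi(\zeta')$. It follows that
\[|E[\varphi_\chi(\zeta)]|\le e^{-2\pi^2\sigma^2t^2}E|\varphi_\chi(\zeta')|\le e^{-2\pi^2\sigma^2\Delta_k}\big(E|\varphi_\chi(\zeta)|^2\big)^{1/2},\]
and likewise for $\psi_\chi$. Combining this with \eqref{eq: norms}, \eqref{eq: covariance} and the Cauchy--Schwarz inequality, we get
\[|\Cov(\varphi(Y),\psi(Y))|\le e^{-4\pi^2\sigma^2\Delta_k}\sqrt{E[\varphi^2(Y)]E[\psi^2(Y)]}.\]
Trigonometric polynomials are dense in $L^2$ of any Borel probability measure on a finite-dimensional torus, so the lemma follows.
\end{proof}

\subsection{An obstruction to being a factor of i.i.d.}
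The next lemma rests on the link between the Bernoulli property and concentration of measure, known as extremality or the blowing-up property; see \cite{MS94,Aus18}. We give a direct proof of what we need. A \emph{slice} of $\Gamma_k$ is a set $bA_{<k}$ with $b\in B_k$.

\begin{lemma}\label{lem: not a factor}
Let $X$ be any $\{0,1/2\}$-valued field on $G$ with the following two properties.
\begin{enumerate}
\item[(a)] On each slice of each $\Gamma_k$, the variables $X_g$ are independent and uniform.
\item[(b)] $X$ can be coupled with a random element $Z$ of $\cC$ so that $E\|X_g-Z_g\|\le0.15$ for all $g$.
\end{enumerate}
Then $X$ is not a factor of i.i.d.
\end{lemma}
\begin{proof}
Take $k$ large. Put $N=|A_{<k}|$ and $n=|\Gamma_k|=N|B_k|$. We restrict all fields to $\Gamma_k$ and use the metric $d(x,y)=\sum_{g\in\Gamma_k}\|x_g-y_g\|$.

Let $L$ be the group of sums $\sum_{j<k}\lambda_j$, where $\lambda_j:\Gamma_k\to\TT$ is constant on the cosets of $K_j$. Let $U$ be the group of maps $\Gamma_k\to\TT$ which are constant on the cosets of $B_k$. We have $K_j\subset\Gamma_k$ for $j<k$ and $K_j\cap\Gamma_k=B_k$ for $j\ge k$. Since $L+U$ is compact, the restriction of every element of $\cC$ belongs to $L+U$.

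Call $\tau+L$ a \emph{cluster} if $\tau\in U$ and all values of $\tau$ are multiples of $1/50$. There are at most $50^N$ clusters, and each point of $L+U$ is within distance $0.01n$ of one of them. By (b),
\begin{equation}\label{eq: nearest cluster}
E\Big[\min_{\cK}d(X,\cK)\Big]\le0.16n,
\end{equation}
where $\cK$ ranges over the clusters.

Now fix a cluster $\cK=\tau+L$ and a slice. On this slice, $\lambda_j$ is constant on the cosets of $A_j$, so it is described by $N/|A_j|$ values. Round these values to multiples of $1/(50j^2)$. The total error at each site is at most $\sum_j1/(100j^2)<0.017$. The number of possible rounded restrictions of $\tau+\sum_j\lambda_j$ to the slice is at most
\[\exp\Big(N\sum_{j\ge1}\frac{\log(50j^2)}{2000j^2}\Big)\le e^{0.0042N}.\]
Let $y$ be one of them. By (a), the $N$ variables $\|X_g-y_g\|$ on the slice are independent. They lie in $[0,1/2]$ and have mean $1/4$, because $\|\theta\|+\|\theta-1/2\|=1/2$. By \eqref{eq: bounded differences}, their sum is at most $0.22N$ with probability at most $e^{-0.0072N}$. Hence, with probability at least $1-e^{-0.003N}$, the slice contributes at least $0.203N$ to the distance from $X$ to every point of $\cK$. Summing over the slices, we find that for large $k$,
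\begin{equation}\label{eq: fixed cluster}
E[d(X,\cK)]\ge0.2n\quad\text{for every cluster }\cK.
\end{equation}

Suppose that $X_g=\Psi((\xi_{gh})_h)$ with $\xi$ i.i.d. Approximate $\Psi$ by a function of finitely many coordinates. This gives a finite set $\Lambda\subset G$, independent of $k$, and a $\{0,1/2\}$-valued field $X'$ such that $X'_g$ is a function of $\xi_{g\Lambda}$ and $E\|X_g-X'_g\|\le0.01$ for all $g$. By \eqref{eq: fixed cluster}, $E[d(X',\cK)]\ge0.19n$. The variable $d(X',\cK)$ depends on at most $n|\Lambda|$ coordinates of $\xi$, and each of them can change it by at most $|\Lambda|$. By \eqref{eq: bounded differences} and a union bound,
\[P\Big(\min_\cK d(X',\cK)\le0.18n\Big)\le50^N\exp\left(-2\cdot10^{-4}n/|\Lambda|^3\right).\]
The right side tends to zero as $k\to\infty$, because $n/N=|B_k|\to\infty$. But \eqref{eq: nearest cluster} gives $E[\min_\cK d(X',\cK)]\le0.17n$, a contradiction.
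\end{proof}

\subsection{Proof of Theorem~\ref{thm: mixing}}
Let $X$ be the stationary field \eqref{eq: field}. Since $X_g$ is a function of $Y_g$, Lemma~\ref{lem: correlation} gives
\begin{equation}\label{eq: general rate}
\rho^*(\Gamma_k)\le\exp(-4\pi^2\sigma^2\Delta_k),\qquad k\ge4.
\end{equation}
So $X$ is $\rho^*$-mixing.

Distinct points of a slice of $\Gamma_k$ lie in distinct cells of level $k$. Thus $\cC$ projects onto the full torus indexed by the slice. Consequently, on the slice, the variables $Z_g$ are independent and uniform on $\TT$, and so are the $Y_g$. This proves (a) of Lemma~\ref{lem: not a factor}. Property (b) holds because
\[E\|X_g-Z_g\|\le E\|X_g-Y_g\|+E|\zeta_g|\le\frac18+\frac1{40}=0.15.\]
Hence $X$ is not a factor of i.i.d.

For the lamplighter group, take $V$ to be the group of finite lamp configurations on $\{0,1,2,\ldots\}$. Allocate the lamps from left to right so that each $\Gamma_k$ consists of the configurations on the first $\log_2|\Gamma_k|=O(k\log k)$ lamps. Every element of $\Gamma_k$ then has word length $O(k\log k)$. For a small $c'>0$, large $n$ and $k=\lfloor c'n/\log n\rfloor$, we therefore have $\rho^*(n)\le\rho^*(\Gamma_k)$. Now \eqref{eq: general rate} implies \eqref{eq: rate}. \qed

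\subsection{Proof of Theorem~\ref{thm: algebraic}}
Identify $\ZZ/2\ZZ$ with $\{0,1/2\}\subset\TT$. Let $\cC_2\subset\cC$ be the closed subgroup generated by the elements $\frac121_m$, where $m$ is a cell. It is shift-invariant. Let $Z$ be Haar distributed on $\cC_2$. As in the preceding proof, the restriction of $Z$ to each slice is uniform. Lemma~\ref{lem: not a factor} applies with $X=Z$ and shows that $Z$ is not a factor of i.i.d.

For a function $\varphi$ on $\cC_2$, write $\varphi_g(z)=\varphi((z_{gh})_{h\in G})$.

\begin{lemma}\label{lem: entropy}
Let $\varphi$ be a finite-valued measurable function on $\cC_2$ which is not almost surely constant. Then there is $c>0$ such that $H((\varphi_g(Z))_{g\in F})\ge c|F|$ for all finite $F\subset G$.
\end{lemma}

This is an instance of the known principle that a dense group of summable homoclinic points yields completely positive entropy; see \cite{CL15}. A short proof is in Appendix~\ref{appendix: A}. Applying the lemma along a F\o lner sequence shows that every nontrivial finite partition has positive entropy. \qed

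\section{Randomly chosen subvectors and stationary sequences}\label{sect: subvectors}

\subsection{A transport inequality}
Let $\cA$ be a finite set and let $\partial\notin\cA$. For $y\in\cA^N$ and $S\subset[N]=\{1,\ldots,N\}$, let $y^S$ be obtained from $y$ by replacing the coordinates outside $S$ by $\partial$. For a law $\nu$ on $\cA^N$, let $\widehat\nu$ be the law of $Y^S$, where $Y\sim\nu$ and $S$ is an independent uniform subset of $[N]$. These are the random subvectors of \cite[Theorem~1.5]{CC24}, except that the coordinates may now be dependent.

\begin{lemma}\label{lem: transport}
Let $Y\sim\mu$ satisfy $R(Y_I,Y_{[N]\setminus I})\le\rho<1$ for every $I\subset[N]$. Then for every law $\nu$ on $\cA^N$,
\[W(\widehat\nu,\widehat\mu)\le\sqrt{\frac{2N}{1-\rho}}\,\big(D(\nu\|\mu)+2\big).\]
\end{lemma}
\begin{proof}
Let $\Phi$ be $1$-Lipschitz on $(\cA\cup\{\partial\})^N$ with $\int\Phi\,\mathrm d\widehat\mu=0$. For $0<\lambda\le1$, put
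\[f=e^{\lambda\Phi(Y^S)/2},\qquad f'=e^{\lambda\Phi(Y^{[N]\setminus S})/2}.\]
Changing whether one index belongs to $S$ changes $f$ by at most $(e^{\lambda/2}-1)f\le\lambda f$. So \eqref{eq: Efron-Stein} gives
\[E[\Var(f|Y)]\le\tfrac14N\lambda^2E[f^2].\]
Given $Y$, the variables $f$ and $f'$ have the same law. Hence $E[(f-f')^2]\le4E[\Var(f|Y)]$. Given $S$, they are functions of complementary sets of coordinates of $Y$. Hence
\[E[(f-f')^2]\ge(1-\rho)E[\Var(f|S)+\Var(f'|S)]=2(1-\rho)E[\Var(f|S)].\]
Since $S$ and $Y$ are independent and the variance is convex, we also have $\Var(E[f|S])\le E[\Var(f|Y)]$. With $K=N/(1-\rho)$, these bounds yield
\[\Var(f)=E[\Var(f|S)]+\Var(E[f|S])\le K\lambda^2E[f^2].\]

We now use the iteration of Aida and Stroock \cite{AS94}. For $M(\lambda)=\int e^{\lambda\Phi}\,\mathrm d\widehat\mu$, the last inequality reads $(1-K\lambda^2)M(\lambda)\le M(\lambda/2)^2$. Let $\lambda_0=(2K)^{-1/2}$. Since $\Phi$ is centered, $2^j\log M(2^{-j}\lambda_0)\to0$. Therefore
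\[\log M(\lambda_0)\le-\sum_{j\ge0}2^j\log\left(1-\tfrac124^{-j}\right)\le\sum_{j\ge0}2^{-j}=2.\]
By \eqref{eq: variational}, $\lambda_0\int\Phi\,\mathrm d\widehat\nu\le D(\widehat\nu\|\widehat\mu)+2\le D(\nu\|\mu)+2$. Take the maximum over $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: integers}}
Let $\mu_n$ be the law of $(X_1,\ldots,X_n)$. Call $a>0$ \emph{admissible} if there is $C$ with the following property. For all large $n$, and all jointly defined random laws $\nu,\nu'$ with $E[\nu]=E[\nu']=\mu_n$,
\begin{equation}\label{eq: admissible}
E[W(\nu,\nu')]\le an+C\sqrt n\,J,\qquad\text{where }J=E[D(\nu\|\mu_n)+D(\nu'\|\mu_n)].
\end{equation}
The number $1$ is admissible.

\begin{lemma}\label{lem: halving}
If $a$ is admissible, then so is $a/2+4\varepsilon$ for every $\varepsilon\in(0,1)$.
\end{lemma}
\begin{proof}
We match a random half of the blocks by Lemma~\ref{lem: transport}, and then couple the other blocks one at a time, as in \cite{Mar86}.

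Let $C$ be a constant for $a$. By the entropy hypothesis, there is an integer $b$ such that \eqref{eq: admissible} holds at length $b$ and
\begin{equation}\label{eq: choice of b}
\ell\le\varepsilon b,\qquad CE_b\le\varepsilon\sqrt b.
\end{equation}
Let $n$ be large and $N=\lfloor n/b\rfloor$. Divide the first $Nb$ coordinates into $N$ blocks of length $b$. The \emph{core} of a block consists of its first $b-\ell$ symbols. Under $\mu_n$, the vector of cores satisfies the hypothesis of Lemma~\ref{lem: transport} with $\rho=\rho^*(\ell)$.

Given $(\nu,\nu')$, we construct words $x\sim\nu$ and $x'\sim\nu'$, together with uniform subsets $S,S'$ of $[N]$, such that $S$ is independent of $x$ and $S'$ is independent of $x'$.

First, draw $S$ and the cores of $x$ indexed by $S$, jointly with the corresponding data for $x'$. Use an optimal coupling of these two random subvectors. Let $Q$ be the number of indices at which the subvectors differ, which includes all indices in $S\triangle S'$. By Lemma~\ref{lem: transport} and the triangle inequality,
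\begin{equation}\label{eq: first stage}
E[Q]\le\sqrt{2N/(1-\rho)}\,(J+4).
\end{equation}
Complete the blocks of $x$ indexed by $S$, and those of $x'$ indexed by $S'$, according to their conditional laws.

Next, go through $i=1,\ldots,N$. If $i\notin S$, draw block $i$ of $x$ from its $\nu$-conditional law $\kappa_i$ given the blocks of $x$ drawn so far. If $i\notin S'$, draw block $i$ of $x'$ from the analogous law $\kappa_i'$. When $i\notin S\cup S'$, couple these two draws optimally. Finally, draw the last $n-Nb$ symbols from their conditional laws. The construction has the required marginals, and
\begin{equation}\label{eq: total cost}
E[W(\nu,\nu')]\le bE[Q]+\ell N+b+\sum_{i=1}^NE[1_{i\notin S\cup S'}W(\kappa_i,\kappa_i')].
\end{equation}

The set $S$ is independent of $(\nu,x)$, and the unconditional law of $x$ is $\mu_n$. Hence $E[\kappa_i\,|\,i\notin S]=\mu_b$. Similarly, $E[\kappa'_i\,|\,i\notin S']=\mu_b$. Both conditioning events have probability $1/2$. Take the joint law of $(\kappa_i,\kappa_i')$ restricted to the event $\{i\notin S\cup S'\}$ and multiply it by two. Its marginals are dominated by the law of $\kappa_i$ given $i\notin S$ and the law of $\kappa'_i$ given $i\notin S'$. It can therefore be completed to a coupling of these two laws. Applying \eqref{eq: admissible} at length $b$ to this coupling, we obtain
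\begin{equation}\label{eq: one block}
E[1_{i\notin S\cup S'}W(\kappa_i,\kappa_i')]\le\frac{ab}2+C\sqrt b\,E\big[1_{i\notin S}D(\kappa_i\|\mu_b)+1_{i\notin S'}D(\kappa_i'\|\mu_b)\big].
\end{equation}

Let $\bar\nu$ be the marginal of $\nu$ on the first $Nb$ coordinates. Use the chain rule for fixed $S$ and $\nu$, and then the identity $E[\bar\nu]=\mu_{Nb}$. This gives
\begin{align}
\sum_{i=1}^NE[1_{i\notin S}D(\kappa_i\|\mu_b)]&\le E[D(\bar\nu\|\mu_b^{\otimes N})]
=E[D(\bar\nu\|\mu_{Nb})]+NH(\mu_b)-H(\mu_{Nb})\notag\\
&\le E[D(\nu\|\mu_n)]+NE_b,\label{eq: chain rule}
\end{align}
where the last step uses $H(\mu_{Nb})\ge Nbh$. The same bound holds for $\nu'$. By \eqref{eq: first stage}--\eqref{eq: chain rule},
\[E[W(\nu,\nu')]\le b\sqrt{\frac{2N}{1-\rho}}\,(J+4)+\ell N+b+\frac{an}2+C\sqrt b\,(J+2NE_b).\]
By \eqref{eq: choice of b}, we have $\ell N+2C\sqrt b\,NE_b\le3\varepsilon n$. As $b$ is fixed, the right side is at most $(a/2+4\varepsilon)n+C'\sqrt n\,J$ for large $n$, with $C'$ independent of $n$, $\nu$ and $\nu'$.
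\end{proof}

Repeated use of Lemma~\ref{lem: halving} shows that every $a>0$ is admissible. In \eqref{eq: admissible}, take $\nu'=\mu_n$ and let $\nu=\nu_n$ be the conditional law of $(X_1,\ldots,X_n)$ given $(X_i)_{i\le0}$. Then $J=E_n$, so
\[\liminf_{n\to\infty}\frac{E[W(\nu_n,\mu_n)]}n\le a+C\liminf_{n\to\infty}\frac{E_n}{\sqrt n}=a\]
for every $a>0$. The sequence is ergodic. Indeed, up to null sets an invariant event is measurable with respect to both $(X_i)_{i\le0}$ and $(X_i)_{i\ge\ell}$, so it is trivial because $\rho^*(\ell)<1$. Theorem~\ref{thm: Ornstein} now applies. \qed

\section{Open problems}\label{sect: open problems}
\begin{enumerate}
\item Is every finite-state stationary $\rho^*$-mixing sequence on $\ZZ$ Bernoulli? By Theorem~\ref{thm: integers}, a counterexample must have $E_n\ge c\sqrt n$ for some $c>0$ and all large $n$. By Theorem~\ref{thm: mixing}, a proof must use more about $\ZZ$ than the fact that it is abelian.
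\item Does the conclusion of Theorem~\ref{thm: algebraic} hold for some torsion-free amenable group, if arbitrary compact abelian groups are allowed in place of subgroups of $(\ZZ/2\ZZ)^G$?
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem: entropy}}\label{appendix: A}
Write $z^m=\frac121_m$ for a cell $m$. These elements generate a dense subgroup of $\cC_2$, and translations act continuously on $L^1(\cC_2)$. Since $\varphi$ is not constant, there is a cell $m$ with
\[\alpha=P(\varphi(Z+z^m)\ne\varphi(Z))>0.\]
Choose a finite set $\Lambda\subset G$ and a function $\varphi'$ of the coordinates in $\Lambda$ with $P(\varphi'(Z)\ne\varphi(Z))\le\alpha/8$. Given a finite set $F$, choose greedily $F'\subset F$ such that $|F'|\ge|F|/(2|\Lambda||m|+1)$ and $g'm\cap g\Lambda=\emptyset$ for distinct $g,g'\in F'$.

Let $\epsilon=(\epsilon_g)_{g\in F'}$ be independent fair bits, independent of $Z$, and put
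\[\widetilde Z=Z+\sum_{g\in F'}\epsilon_gz^{gm}.\]
For $g\in F'$, both $\widetilde Z$ and $Z+\epsilon_gz^{gm}$ are Haar distributed, and they agree on $g\Lambda$. Hence
\[P\big(\varphi_g(\widetilde Z)\ne\varphi_g(Z+\epsilon_gz^{gm})\big)\le\alpha/4.\]
It follows that the indicator of $\{\varphi_g(\widetilde Z)\ne\varphi_g(Z)\}$ equals $\epsilon_g$ with probability at least $1/2+\alpha/4$. By Fano's inequality, $H(\epsilon_g\,|\,Z,\varphi_g(\widetilde Z))\le\log2-c_\alpha$ for some $c_\alpha>0$ depending only on $\alpha$. Therefore
\[H((\varphi_g(Z))_{g\in F})=H((\varphi_g(\widetilde Z))_{g\in F})\ge H(\epsilon\,|\,Z)-H\big(\epsilon\,\big|\,Z,(\varphi_g(\widetilde Z))_{g\in F}\big)\ge c_\alpha|F'|.\]
This proves the lemma. \qed

\begin{thebibliography}{BLM13}

\bibitem[AS94]{AS94}
S.~Aida and D.~Stroock.
\newblock Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities.
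\newblock {\em Math. Res. Lett.}, 1:75--86, 1994.

\bibitem[Aus18]{Aus18}
T.~Austin.
\newblock Measure concentration and the weak Pinsker property.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 128:1--119, 2018.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration inequalities}.
\newblock Oxford University Press, 2013.

\bibitem[Bra05]{Bra05}
R.~C. Bradley.
\newblock Basic properties of strong mixing conditions. A survey and some open questions.
\newblock {\em Probab. Surv.}, 2:107--144, 2005.

\bibitem[CC24]{CC24}
Y.~Chang and Q.~Chen.
\newblock On the maximal correlation of some stochastic processes.
\newblock arXiv preprint, 2024.

\bibitem[CL15]{CL15}
N.-P. Chung and H.~Li.
\newblock Homoclinic groups, IE groups, and expansive algebraic actions.
\newblock {\em Invent. Math.}, 199:805--858, 2015.

\bibitem[FO70]{FO70}
N.~A. Friedman and D.~S. Ornstein.
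\newblock On isomorphism of weak Bernoulli transformations.
\newblock {\em Adv. Math.}, 5:365--394, 1970.

\bibitem[Geb41]{Geb41}
H.~Gebelein.
\newblock Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\newblock {\em Z. Angew. Math. Mech.}, 21:364--379, 1941.

\bibitem[KN06]{KN06}
S.~Khot and A.~Naor.
\newblock Nonembeddability theorems via Fourier analysis.
\newblock {\em Math. Ann.}, 334:821--852, 2006.

\bibitem[Lin77]{Lin77}
D.~Lind.
\newblock The structure of skew products with ergodic group automorphisms.
\newblock {\em Israel J. Math.}, 28:205--248, 1977.

\bibitem[LS22]{LS22}
D.~Lind and K.~Schmidt.
\newblock New examples of Bernoulli algebraic actions.
\newblock {\em Ergodic Theory Dynam. Systems}, 42:2923--2934, 2022.

\bibitem[Mar74]{Mar74}
N.~F.~G. Martin.
\newblock The Rosenblatt mixing condition and Bernoulli shifts.
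\newblock {\em Ann. Probab.}, 2:333--338, 1974.

\bibitem[Mar86]{Mar86}
K.~Marton.
\newblock A simple proof of the blowing-up lemma.
\newblock {\em IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem[MS94]{MS94}
K.~Marton and P.~C. Shields.
\newblock The positive-divergence and blowing-up properties.
\newblock {\em Israel J. Math.}, 86:331--348, 1994.

\bibitem[MT78]{MT78}
G.~Miles and R.~K. Thomas.
\newblock Generalized torus automorphisms are Bernoullian.
\newblock In {\em Studies in probability and ergodic theory}, pages 231--249. Academic Press, 1978.

\bibitem[Orn74]{Orn74}
D.~S. Ornstein.
\newblock {\em Ergodic theory, randomness, and dynamical systems}.
\newblock Yale University Press, 1974.

\bibitem[OW87]{OW87}
D.~S. Ornstein and B.~Weiss.
\newblock Entropy and isomorphism theorems for actions of amenable groups.
\newblock {\em J. Analyse Math.}, 48:1--141, 1987.

\bibitem[RS95]{RS95}
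D.~J. Rudolph and K.~Schmidt.
\newblock Almost block independence and Bernoullicity of $\mathbb Z^d$-actions by automorphisms of compact abelian groups.
\newblock {\em Invent. Math.}, 120:455--488, 1995.

\end{thebibliography}

\end{document}
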